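\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}

\title[A short proof of the planar diameter estimate]{A short proof of the diameter estimate for the planar $L_p$ dual Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the diameter estimate of Kim and Lee for the planar $L_p$ dual Minkowski problem with $0<p<1$ and $q\ge2$. The argument follows the support function along a single arc issuing from its maximum. It applies to all weak solutions, needs no uniform lower bound on the density, and gives an explicit optimal constant. We also recover their uniqueness and positivity theorem for densities near a constant.
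\end{abstract}

\maketitle

\section{Introduction}

Minkowski type problems seek a convex body with a prescribed geometric measure. In the classical problem this is the surface area measure $S(K,\cdot)$. Lutwak \cite{Lut93} replaced it by the $L_p$ surface area measure, and Huang, Lutwak, Yang, and Zhang \cite{HLYZ16} by the $q$-th dual curvature measure. Both belong to the family of $L_p$ dual curvature measures $\widetilde C_{p,q}(K,\cdot)$ introduced in \cite{LYZ18}.

Let $\mathcal K_o^2$ be the class of compact convex sets in $\R^2$ that have nonempty interior and contain the origin, possibly on the boundary. We regard the support function $h=h_K$ of $K\in\mathcal K_o^2$ as a $2\pi$-periodic function of the angle $\theta$. The planar $L_p$ dual Minkowski problem with density $f$ is the equation
\begin{equation}\label{eq:MP}
h^{1-p}\bigl(h^2+(h')^2\bigr)^{\frac{q-2}{2}}(h''+h)=f\quad\text{on }\bS^1.
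\end{equation}
Solutions are understood in the weak sense: $K$ \emph{solves} \eqref{eq:MP} if $\mathrm{d}\widetilde C_{p,q}(K,\cdot)=f\dd\theta$. In particular, $h$ may vanish and need not be differentiable everywhere.

When $p>q$, evaluating the equation at a maximum point of $h$ bounds the diameter of $K$. When $p<q$, the same computation gives only a lower bound. In the plane, upper bounds were found by Chen and Li \cite{CL18} for $p=0<q$, and by Du \cite{Du21} for $q=2$ and $0<p<2$. Kim and Lee \cite[Theorem 1.1]{KL22} then proved that $\|h_K\|_{L^\infty}\le C(p,q,\Lambda)$ whenever $0<p<1$, $q\ge2$, and $1/\Lambda\le f\le\Lambda$. They estimate the total measure by means of the John ellipse, and exclude thin bodies in two cases according to the position of the origin. John ellipsoids also underlie the three-dimensional estimate of B\"or\"oczky, Chen, Liu, and Saroglou \cite{BCLS25b}.

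We prove the following statement, which contains the theorem of Kim and Lee.

\begin{theorem}\label{thm:est}
Let $p\in(0,1)$ and $q\ge2p$, and let $f$ be measurable with $0<f\le\Lambda$. If $K\in\mathcal K_o^2$ solves \eqref{eq:MP}, then
\[
\|h_K\|_{L^\infty(\bS^1)}\le\Bigl(\frac{q\Lambda}{p}\Bigr)^{\frac1{q-p}}.
\]
\end{theorem}

The proof rests on the identity $(\rho^q)'=qfh^{p-1}h'$, where $\rho^2=h^2+(h')^2$. This identity is known. For constant $f$ it is the first integral used in the classification theorems of Andrews \cite{And03} and of Li and Wan \cite{LW22}. The argument closest to ours is that of Du \cite[Lemmas 2.1 and 2.2]{Du21}. For $q=2$ and positive classical solutions, he integrates the identity over successive monotone arcs from the minimum of $h$ to its maximum, and obtains a bound in terms of $p$ and $\max f$. That argument uses $h'=0$ at the ends of the arcs, which can fail at a zero of a weak solution.

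We instead start at the maximum $R$ and bound the \emph{length} of one arc. If $R$ is too large, the identity gives $(h')^2>h(R-h)$. Thus $h$ falls faster than $R\cos^2(\theta/2)$, the support function of a disc with the origin on its boundary, and it cannot stay positive for half a turn. No information on the shape of $K$, or on the behavior of $h'$ at a zero, is needed. Inequalities in the opposite direction, of the form $\rho^2\le CR^{2-\gamma}h^\gamma$, are used as gradient estimates for $p>1$; see for instance \cite[Lemma 3.1]{CH25}.

\medskip

Kim and Lee applied their estimate to uniqueness and positivity for $q=2$ and $f$ close to $1$ in $C^\alpha$ \cite[Theorem 1.2]{KL22}. For completeness we prove this as well, in a form that only requires closeness in $L^\infty$.

\begin{theorem}\label{thm:MP}
Let $p\in(0,1)$ and $q=2$. There is $\varepsilon_0=\varepsilon_0(p)\in(0,1)$ such that \eqref{eq:MP} has exactly one solution $K\in\mathcal K_o^2$ whenever $\|f-1\|_{L^\infty(\bS^1)}\le\varepsilon_0$. Its support function is positive, and belongs to $C^{2,\alpha}(\bS^1)$ if $f\in C^\alpha(\bS^1)$ with $\alpha\in(0,1)$.
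\end{theorem}

Here we keep the scheme of \cite{CFL22,KL22}, which combines compactness with invertibility of the linearized equation. For results in higher dimensions, see \cite{BCLS25a} and the references there. Positivity fails for general positive $f$ \cite{BT17,Du21}, so zeros of $h$ must be allowed in Theorem \ref{thm:est}.

Section \ref{sec:measure} passes from the equation of measures to a differential equation. Theorem \ref{thm:est} is proved in Section \ref{sec:est}, and Theorem \ref{thm:MP} in Section \ref{sec:unique}.

\section{\texorpdfstring{$L_p$}{Lp} dual curvature measure in the plane}\label{sec:measure}

Let $p\in(0,1)$, $q>0$, and $K\in\mathcal K_o^2$. Denote by $N$ the outer unit normal, which is defined $\mathcal H^1$-almost everywhere on $\partial K$. With the normalization of \cite{KL22,BCLS25b},
\begin{equation}\label{eq:def}
\widetilde C_{p,q}(K,\omega)=\int_{N^{-1}(\omega)}h(N(x))^{1-p}\,|x|^{q-2}\dd\mathcal H^1(x)
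\end{equation}
for Borel sets $\omega\subset\bS^1$. Note that $\widetilde C_{p,q}(tK,\cdot)=t^{q-p}\widetilde C_{p,q}(K,\cdot)$ for $t>0$.

We use two standard facts of convexity; see \cite{Sch14}. First, the measure $S(K,\omega)=\mathcal H^1(N^{-1}(\omega))$ equals $h''+h$ in the sense of distributions. Second, if $h$ is differentiable at $\theta$, then the only point of $\partial K$ with outer normal $u=(\cos\theta,\sin\theta)$ is $hu+h'u'$. Its norm is
\[
\rho=\bigl(h^2+(h')^2\bigr)^{1/2}.
\]

\begin{lemma}\label{lem:ode}
Let $K\in\mathcal K_o^2$ solve \eqref{eq:MP} with $0<f\le\Lambda$. Then $h$ has at most one zero on $\bS^1$. On $\{h>0\}$ it is locally $C^{1,1}$, and almost everywhere
\begin{equation}\label{eq:ode}
h''+h=fh^{p-1}\rho^{2-q},\qquad(\rho^q)'=qfh^{p-1}h'.
\end{equation}
\end{lemma}

\begin{proof}
Two distinct zeros cannot be antipodal, because $K$ has interior points. Since the support function is nonnegative and sublinear, it would vanish on the shorter arc between them. That arc would have measure zero by \eqref{eq:def}, contrary to $f>0$.

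Let $J\subset\{h>0\}$ be a compact arc. If $N(x)\in J$, then $\min_Jh\le|x|\le\max h$, so the integrand in \eqref{eq:def} is bounded below by a positive constant. Hence $h''+h=S(K,\cdot)$ has a bounded density on $J$, and $h$ is locally $C^{1,1}$ on $\{h>0\}$. There $|x|=\rho(N(x))$, so \eqref{eq:def} gives the first equation in \eqref{eq:ode}. The second follows from $\rho\rho'=h'(h''+h)$.
\end{proof}

\section{Diameter estimate}\label{sec:est}

\begin{proof}[Proof of Theorem \ref{thm:est}]
Let $R=\max h$ and suppose that $\lambda:=\Lambda R^{p-q}<p/q$. After replacing $K$ by a rotation of $K/R$, we have
\[
\max h=h(0)=1,\qquad0<f\le\lambda<p/q<1.
\]
Since $h$ has at most one zero, we may assume, after a reflection, that $h>0$ on $[0,\pi)$.

We have $h'(0)=0$ and $\rho(0)=1$, so $h''\le\lambda h^{p-1}\rho^{2-q}-h<0$ almost everywhere near $0$. Hence there is a largest $b\in(0,\pi]$ such that $h'<0$ on $(0,b)$. The function $\rho^q-h^p$ is locally Lipschitz on $[0,\pi)$ and vanishes at $0$. By \eqref{eq:ode},
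\begin{equation}\label{eq:mono}
(\rho^q-h^p)'=(qf-p)\,h^{p-1}h'>0\quad\text{a.e. on }(0,b).
\end{equation}
As $h\le1$ and $p\le q/2$, it follows that $\rho^q>h^p\ge h^{q/2}$, and therefore
\begin{equation}\label{eq:key}
(h')^2>h(1-h)\quad\text{on }(0,b]\cap(0,\pi).
\end{equation}
If $b<\pi$, then $h'(b)=0$, which \eqref{eq:key} forbids. So $b=\pi$, and \eqref{eq:key} yields the contradiction
\[
\pi<\int_0^\pi\frac{-h'}{\sqrt{h(1-h)}}\dd\theta\le\int_0^1\frac{\mathrm{d}t}{\sqrt{t(1-t)}}=\pi.\qedhere
\]
\end{proof}

The next two remarks are not used elsewhere.

\begin{remark}
For $p\in(0,1)$ and $p<q<2p$, the same proof gives $R^{q-p}\le2\Lambda$. Suppose that $\lambda<1/2$, and replace \eqref{eq:mono} by
\[
(\rho^q-h^{q/2})'=q\bigl(fh^{p-q/2}-\tfrac12\bigr)h^{q/2-1}h'>0.
\]
This again leads to \eqref{eq:key}.
\end{remark}

\begin{remark}
For $q>2p$, the constant in Theorem \ref{thm:est} is optimal in the class $0<f\le\Lambda$. Given $m\in(0,1)$, consider the solution of \eqref{eq:MP} with constant density $\frac pq\cdot\frac{1-m^q}{1-m^p}$ that decreases from $h(0)=1$ to $h(\Theta_m)=m$ and has $h'(0)=h'(\Theta_m)=0$. By \cite[Section 2 and Theorem 3.1]{LW22}, we have $\Theta_m\to\frac{\pi q}{2(q-p)}<\pi$ as $m\to0$. For small $m$, put $h=m$ on $[\Theta_m,\pi]$, where the density is then $m^{q-p}$, and extend $h$ evenly. This gives $C^{1,1}$ support functions with $\max h=1$, $f>0$, and $\sup f\to p/q$.
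\end{remark}

\section{Uniqueness and positivity}\label{sec:unique}

Throughout this section, $p\in(0,1)$ and $q=2$. The following lemma includes the uniqueness of positive solutions for $f\equiv1$, which is a known result; see \cite{And03}.

\begin{lemma}\label{lem:limit}
If $K_i\in\mathcal K_o^2$ solves \eqref{eq:MP} with density $f_i$ and $f_i\to1$ in $L^\infty(\bS^1)$, then $h_i:=h_{K_i}\to1$ uniformly.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:est} and the Blaschke selection theorem, it suffices to show that every uniform limit $h$ of a subsequence equals $1$. Such a limit is the support function of a compact convex set $K$ containing the origin. Lemma \ref{lem:ode} gives
\[
\int_{\bS^1}f_ih_i^{p-1}\dd\theta\le S(K_i,\bS^1)=\int_{\bS^1}h_i\dd\theta,
\]
so $h>0$ almost everywhere by Fatou's lemma. Passing to the limit in distributions, we see that $h$ is a smooth solution of
\begin{equation}\label{eq:iso}
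h''+h=h^{p-1}\quad\text{on }\{h>0\}.
\end{equation}
In particular, $K$ is neither a point nor a segment. As in Lemma \ref{lem:ode}, $h$ has at most one zero, and we may assume that $\max h=h(0)$ and $h>0$ on $[0,\pi)$.

Suppose that $h\not\equiv1$. Then $h''(0)\ne0$ by uniqueness for the initial value problem. Differentiating \eqref{eq:iso}, we find that $v=h'$ and $w=hh'$ satisfy
\[
v''+\bigl(1+(1-p)h^{p-2}\bigr)v=0,\qquad w''+\bigl(4-(2+p)h^{p-2}\bigr)w=0.
\]
By Sturm comparison of $v$ with $\sin\theta$, the function $h'$ has a first positive zero $b<\pi$. By Sturm comparison of $w$ with $\sin2\theta$, we have $b>\pi/2$. On the other hand, a solution of \eqref{eq:iso} is symmetric about each of its critical points. So $h$ has least period $2b$, and $\pi/b$ is an integer. This is impossible for $\pi/2<b<\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MP}]
For positive $h=1+\varphi$, equation \eqref{eq:MP} reads
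\[
L\varphi:=\varphi''+(2-p)\varphi=G(\theta,\varphi),\qquad G(\theta,t):=f(\theta)(1+t)^{p-1}-1+(1-p)t.
\]
Since $2-p$ is not the square of an integer, $L\colon C^{1,1}(\bS^1)\to L^\infty(\bS^1)$ is invertible. Let $M$ be the norm of $L^{-1}$ as an operator on $L^\infty(\bS^1)$. We have
\[
G(\theta,0)=f-1,\qquad\partial_tG=(1-p)\bigl(1-f(1+t)^{p-2}\bigr).
\]
Hence we can choose $\delta,\varepsilon_0\in(0,1/2)$, depending only on $p$, so that $M\varepsilon_0\le\delta/2$ and $M|\partial_tG|\le1/2$ whenever $|t|\le\delta$ and $|f-1|\le\varepsilon_0$. Then $\varphi\mapsto L^{-1}G(\cdot,\varphi)$ is a contraction of the ball $\{\|\varphi\|_{L^\infty}\le\delta\}$ into itself.

The fixed point gives a positive $h\in C^{1,1}(\bS^1)$ with $h''+h=fh^{p-1}>0$, which is therefore the support function of a solution. By Lemma \ref{lem:limit}, after decreasing $\varepsilon_0$, every solution satisfies $\|h_K-1\|_{L^\infty}\le\delta$. By Lemma \ref{lem:ode}, $h_K-1$ is then a fixed point, so $h_K=h$. Finally, if $f\in C^\alpha(\bS^1)$, then $h''=fh^{p-1}-h\in C^\alpha(\bS^1)$.
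\end{proof}

\end{document}
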